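\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{An integral criterion for smooth approximation\\ in Musielak-Orlicz-Sobolev spaces of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $M(x,s)\le\vp(|x-y|,s)M(y,s)$ and that $M(x,s)/s^p$ is almost increasing for some $p>1$. We prove that smooth functions are modularly dense in the space $W^mL_M$ over a Lipschitz domain in $\R^N$ whenever an explicit Osgood-type integral built from $\vp$ diverges. No $\Delta_2$-condition is needed. For $\vp$ concave in the distance the criterion is also necessary, under a monotonicity assumption in the single case $m=1$, $p=N$. We give a counterpart without growth conditions as well.

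We determine, for every $m$, exactly which concave moduli of continuity of a variable exponent guarantee density. For $s^p+a(x)s^q$ with $a\in C^{0,\alpha}$ we show that $q/p\le1+\alpha/N$ is the exact range for all $m\ge2$ and $p>1$. Thus the wider ranges known for $m=1$ fail at every higher order.
\end{abstract}

\section{Introduction and statement of the results}

Gossez~\cite{G} showed that functions from an Orlicz-Sobolev space are modular limits of smooth functions. This is no longer automatic when the modular function $M=M(x,s)$ depends on the position. Ahmida, Chlebicka, Gwiazda and Youssfi~\cite{ACGY} measured this dependence by a function $\vp$ such that $M(x,s)\le\vp(|x-y|,s)M(y,s)$. Their density theorems for $W^mL_M$ assume that $M(x,s)\ge cs^p$ (for $p=1$ no growth is assumed) and
\begin{equation}\label{old}
\limsup_{r\to0^+}\vp(r,cr^{-N/p})<\infty\qquad\text{for every }c>0 .
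\end{equation}

We ask precisely which functions $\vp$ guarantee density. It turns out that boundedness in \eqref{old} has to be replaced by the divergence of an integral. The exponent $N/p$, which is known to be improvable for $m=1$, is the correct one for every $m\ge2$.

\subsection*{The Lavrentiev phenomenon}

The two model cases of the theory \cite{Mu,HH} are the variable exponent function $s^{q(x)}$ and the double phase function $s^p+a(x)s^q$. In both of them smooth functions may fail to be dense, as shown by Zhikov~\cite{Z95} and by Esposito, Leonetti and Mingione~\cite{ELM}. Using Cantor sets, Balci, Diening and Surnachev~\cite{BDS} found examples with $a\in C^{0,\alpha}$ whenever
\[
q>p+\alpha\max\Big\{1,\frac{p-1}{N-1}\Big\}.
\]
Balci and Surnachev~\cite{BS1,BS2} worked on the logarithmic scale. In particular, they obtained non-density for exponents with the modulus of continuity $k\log\log(1/r)/\log(1/r)$ and a suitable constant $k$. All these examples concern first-order operators. We know of none adapted to $W^mL_M$ with $m\ge2$.

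\subsection*{Approximation results in the Musielak-Orlicz spaces}

Condition \eqref{old} has an intrinsic version, called (A1), in which $M(x,\beta s)\le M(y,s)$ is required only when $1\le M(y,s)\lesssim|x-y|^{-N}$. See \cite{HH}, \cite{KZ} for higher orders, and \cite{BC} for anisotropic functions. For the double phase function it amounts to $q/p\le1+\alpha/N$.

For $m=1$ more is known. Bul\'\i\v cek, Gwiazda and Skrzeczkowski~\cite{BGS} reached $q\le p+\alpha$ by truncating the values of the function; see also \cite{BCDM}. Very recently H\"ast\"o and Ok~\cite{HO} reached $q\le p+\alpha\frac{p-1}{N-1}$ for $p>N$, which matches \cite{BDS}. Their results for general $M$ assume a uniform comparison of $M(x,\cdot)$ and $M(y,\cdot)$ up to the level $|x-y|^{-1}$ or $|x-y|^{-(N-1)/(p-1)}$.

In another direction, Zhikov~\cite{Z04} went beyond uniform comparison for first-order variable exponent spaces. He proved density under a condition of the form $\int_0r^{c\,\omega(r)}\frac{dr}r=\infty$ on the modulus of continuity $\omega$ of the exponent. Conditions of Muckenhoupt type, such as the one in \cite{ADKO}, are of a different nature and are not considered here.

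\subsection*{The framework}

Let $N\ge2$ and $m\ge1$. Except in Proposition~\ref{prop:segment}, $\Omega\subset\R^N$ is a bounded Lipschitz domain. We always assume that $M:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in $x$, convex in $s$, and
\[
M(x,0)=0,\qquad \inf_{x\in\Omega}M(x,1)>0,\qquad \int_\Omega M(x,s)\,dx<\infty\quad\text{for every }s .
\]
We call $M$ an $N$-function if, moreover, $M(x,s)/s$ is positive, tends to $0$ at zero, and tends to $\infty$ at infinity.

The space $L_M$ (resp.\ $E_M$) consists of those $f$ for which $\int_\Omega M(x,|f|/\lambda)\,dx<\infty$ for some (resp.\ every) $\lambda>0$. It carries the Luxemburg norm. We say that $f_k\to f$ modularly if $\int_\Omega M(x,|f_k-f|/\lambda)\,dx\to0$ for some $\lambda>0$. By $W^mL_M(\Omega)$ and $W^mE_M(\Omega)$ we denote the spaces of functions whose derivatives $D^iu$, $0\le i\le m$, lie in $L_M$ and $E_M$, respectively.

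\begin{definition}[Approximation property]\label{def:AP}
We say that $M$ has the approximation property of order $m$ if for every $u\in W^{m,1}(\Omega)$ with $D^mu\in L_M$ there are $u_k\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{conv}
u_k\to u\ \text{ in }W^{m,1}(\Omega)\qquad\text{and}\qquad
\big\|(|D^iu_k|-|D^iu|)_+\big\|_{L_M}\to0\quad\text{for }0\le i\le m,
\end{equation}
and if one can take $u_k\in C_0^\infty(\Omega)$ whenever the zero extension of $u$ belongs to $W^{m,1}(\R^N)$.
\end{definition}

By Lemma~\ref{lem:conv}, this property gives the modular density of $C^\infty(\overline\Omega)$ in $W^mL_M(\Omega)$, its norm density in $W^mE_M(\Omega)$, the analogous statements with zero boundary values, and approximation in energy. As only $D^mu$ is required to lie in $L_M$, it also contains the conclusion of \cite[Conjecture~1]{ACGY}.

In the opposite direction, we call $u$ \emph{non-approximable} if there is no sequence $v_k\in C^\infty(\Omega)$ with $v_k\to u$ in $L^1(\Omega)$ and $D^mv_k\to D^mu$ modularly.

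\subsubsection*{Assumptions}

Let $\vp:[0,\infty)^2\to[1,\infty)$ be nondecreasing in each variable. We consider the conditions
\begin{gather}
M(x,s)\le\vp(|x-y|,s)\,M(y,s)\qquad\text{for }x,y\in\Omega,\ s\ge1,\tag{$\mathcal R$}\label{R}\\
\frac{M(x,s)}{s^p}\le L\,\frac{M(x,t)}{t^p}\qquad\text{for }x\in\Omega,\ 1\le s\le t,\text{ and some }L\ge1.\tag{$\mathcal G_p$}\label{Gp}
\end{gather}
Put
\[
(\gamma,\kappa)=
\begin{cases}
(1,\,0)&\text{if }m=1,\ p<N,\\[2pt]
\big(\frac{N-1}{p-1},\,\frac1{p-1}\big)&\text{if }m=1,\ p\ge N,\\[2pt]
\big(\frac Np,\,\frac1p\big)&\text{if }m\ge2,
\end{cases}
\]
and for $0<r\le1$ define
\begin{equation}\label{eps}
\ve_\vp(r)=\sup\big\{\ve>0:\ \ve^p\,\vp(r,\ve^{1+\kappa}r^{-\gamma})\le1\big\}.
\end{equation}
Clearly $\vp(r,r^{-\gamma})^{-1/p}\le\ve_\vp(r)\le1$. A \emph{modulus} is a nonzero, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

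\subsection*{The results}

\subsubsection*{The sharp result under a growth condition}

\begin{theorem}\label{th:main}
Let $1<p<\infty$.
\begin{itemize}
\item[1)] If
\begin{equation}\label{osgood}
\int_0^1\ve_\vp(r)\,\frac{dr}r=\infty,
\end{equation}
then every $M$ satisfying \eqref{R} and \eqref{Gp} has the approximation property of order $m$. In particular, this holds if $\int_0^1\vp(r,r^{-\gamma})^{-1/p}\,\frac{dr}r=\infty$.
\item[2)] Suppose that \eqref{osgood} fails and that $\vp$ is of one of the following types:
\begin{itemize}
\item[(a)] $\vp(\cdot,s)$ is concave and $\vp(0,s)=1$ for every $s$; if $m=1$ and $p=N$, we also assume that $\ve_\vp(r)\le C\ve_\vp(r')$ for $r\le r'\le1$;
\item[(b)] $\vp(r,s)=\max\{1,s\}^{\omega(r)}$, where $\omega$ is a modulus.
\end{itemize}
Then there are an $N$-function $M$ satisfying \eqref{R} and \eqref{Gp} and a compactly supported non-approximable function $u\in W^mE_M(\Omega)$.
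\end{itemize}
\end{theorem}

In the two model cases the criterion reads as follows.

\begin{corollary}[Variable exponent]\label{cor:var}
Let $p>1$ and let $\omega$ be a modulus. Then $C^\infty(\overline\Omega)$ is dense in $W^{m,q(\cdot)}(\Omega)$ for every exponent $q(\cdot)\ge p$ with $|q(x)-q(y)|\le\omega(|x-y|)$ if and only if
\[
\int_0^1r^{\gamma\,\omega(r)/p}\,\frac{dr}r=\infty .
\]
If $\omega(r)=k\log\log(1/r)/\log(1/r)$ near zero, this means
\[
k\le p\max\Big\{1,\frac{p-1}{N-1}\Big\}\quad\text{for }m=1,\qquad k\le\frac{p^2}N\quad\text{for }m\ge2 .
\]
\end{corollary}

\begin{corollary}[Double phase]\label{cor:dp}
Let $1<p<q$ and let $\omega$ be a modulus. Then $s^p+a(x)s^q$ has the approximation property of order $m$ for every $a\ge0$ with $|a(x)-a(y)|\le\omega(|x-y|)$ if and only if
\[
\int_0^1\Big(\frac{r^{\gamma(q-p)}}{\omega(r)}\Big)^{\frac1{q+\kappa(q-p)}}\,\frac{dr}r=\infty .
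\]
For the necessity in the case $m=1$, $p=N$ we assume that $\omega(r)r^{p-q}$ is nonincreasing. In particular, for $m\ge2$ and $\omega(r)=r^\alpha$, $0<\alpha\le1$, the exact range is $q/p\le1+\alpha/N$.
\end{corollary}

For $m=1$ and $\omega(r)=r^\alpha$ this is the range of \cite{BGS,HO,BDS}. At the endpoint $q=p+\alpha/\gamma$, however, H\"older continuity is not needed for any $m$: the modulus $r^\alpha\log^\lambda(1/r)$ is admissible precisely for $\lambda\le q+\kappa(q-p)$.

\subsubsection*{The case without growth conditions}

If \eqref{Gp} is dropped, the constant $c$ in \eqref{old} can still be replaced by a function tending to zero.

\begin{theorem}\label{th:nogrowth}
Let $1\le p<\infty$.
\begin{itemize}
\item[1)] Suppose that there is a measurable function $\ve:(0,1]\to[0,1]$ with
\begin{equation}\label{osgood1}
\int_0^1\ve(r)\,\frac{dr}r=\infty\qquad\text{and}\qquad\limsup_{r\to0^+}\vp\big(r,\ve(r)r^{-\gamma}\big)<\infty .
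\end{equation}
Then every $M$ satisfying \eqref{R} and $M(x,s)\ge cs^p$ for $s\ge1$ has the approximation property of order $m$. For $p=1$ the lower bound is automatic.
\item[2)] Let $m=p=1$, and let $\vp(\cdot,s)$ be concave with $\vp(0,s)=1$ for every $s$. If no function satisfies \eqref{osgood1}, then there are an $N$-function $M$ satisfying \eqref{R} and a compactly supported non-approximable function $u\in W^1E_M(\Omega)$.
\end{itemize}
\end{theorem}

Both positive statements follow from an intrinsic one, which adapts to the local growth of $M$. With constant $\beta_j$ its hypothesis covers (A1) and the comparison conditions of \cite{HO}.

\begin{theorem}\label{th:intrinsic}
Let $K\ge1$ and $\vartheta>1$. Let $s_j\ge1$ and $\beta_j\in(0,1]$ satisfy $s_{j+1}\ge\vartheta s_j$ and $\sum_j\beta_j=\infty$. Either let $\eta_j=1$ for all $j$, or let $M$ satisfy \eqref{Gp} with some $p>1$ and $\eta_j=\beta_j$ for all $j$. Assume that
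\begin{equation}\label{bal}
\eta_j\,M(x,\beta_js_j)\le K\beta_j\,M(y,s_j)
\end{equation}
for all $j$ and all $x,y\in\Omega$ for which $r=K|x-y|$ satisfies
\begin{equation}\label{range}
\begin{cases}
rs_j\le1\ \text{ and }\ r^{N-1}M(y,s_j)\le\eta_js_j&\text{if }m=1,\\
r^NM(y,s_j)\le\eta_j&\text{if }m\ge2 .
\end{cases}
\end{equation}
Then $M$ has the approximation property of order $m$.
\end{theorem}

\subsubsection*{The domain}

In \cite[Theorem~2]{ACGY} (we refer to the arXiv version) density up to the boundary is stated for domains with the segment property. This means that every boundary point has a neighbourhood $U$ and a vector $z$ with $(\overline\Omega\cap U)+tz\subset\Omega$ for $0<t<1$. On such a domain the shift used in that proof may be much longer than the radius of mollification, while $M$ is compared only at distances of the order of this radius. The statement indeed fails in this generality, which is why we work on Lipschitz domains.

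\begin{proposition}\label{prop:segment}
There are a bounded domain $\Omega\subset\R^3$ with the segment property and a Lipschitz function $a\ge0$ such that, for $M(x,s)=s^5+a(x)s^{16/3}$, the restrictions of $C_0^\infty(\R^3)$-functions are not modularly dense in $W^1L_M(\Omega)$. Here \eqref{R} holds with $\vp(r,s)=1+2rs^{1/3}$, which satisfies \eqref{old} even with $p=1$.
\end{proposition}

\begin{remark}
We do not claim that \eqref{osgood1} is necessary unless $m=p=1$. Nor do we claim that \eqref{osgood} is necessary for $\vp$ outside the types (a) and (b).
\end{remark}

\subsubsection*{The method}

The positive results rest on the Lipschitz truncation \cite{AF}, which was applied to density problems in \cite{Z04,Ma}. We take a convex combination of truncations at many levels, with weights proportional to $\beta_j$. For $m=1$ we first truncate the values, as in \cite{BGS}, and later remove a small set of values from the range of each Lipschitz truncation. The latter device is the flattening of H\"ast\"o and Ok~\cite{HO}, who trace it back to Giacomini and Trebeschi.

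The negative results use a separating functional, as in \cite{Z95,BDS}. For $m=1$ our examples are variants of the Cantor constructions of \cite{BDS,BS2}. For $m\ge2$ we need a different mechanism. The regions where $u$ is a polynomial of degree $m-1$ behave like rigid bodies, and such bodies can be connected by hinges to form a lever. A cascade of levers converging to one point produces a singularity of any prescribed homogeneity.

\subsection*{Organization of the paper}

Section~\ref{sec:back} recalls standard tools and Section~\ref{sec:aux} states the auxiliary lemmas. The theorems are proved in Section~\ref{sec:proofs}. The Appendix contains the proofs of the corollaries, of the longer lemmas, and of Proposition~\ref{prop:segment}.

\section{Background}\label{sec:back}

The letters $c,C$ denote positive constants which may change from line to line, and $f\approx g$ means $cf\le g\le Cf$. We write $p'=p/(p-1)$ and $M^*(x,t)=\sup_{s\ge0}(st-M(x,s))$. The space of polynomials on $\R^N$ of degree at most $m-1$ is denoted by $\cP$. We use three classical facts.

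\emph{Averaged Taylor polynomials} (\cite[Chapter~4]{BrS}, \cite{BH}). To each ball $B$ corresponds a bounded projection $\Pi_B:L^1(B)\to\cP$, and this family commutes with translations and dilations. Let $B\subset B(x,C_0r)$ have radius $r$, and let $u$ be of class $W^{m,1}$ near the closed convex hull $\Gamma$ of $B\cup\{x\}$. If $x$ is a Lebesgue point of $u$ and of its derivatives, then
\begin{equation}\label{sobolev}
|D^\alpha(u-\Pi_Bu)(x)|\le C(N,m,C_0)\int_\Gamma|x-y|^{m-|\alpha|-N}|D^mu(y)|\,dy\qquad\text{for }|\alpha|<m .
\end{equation}

\emph{Whitney's extension theorem} (\cite[Chapter~VI, Theorem~4]{St}, applied on $\overline F$). Let $F\subset\R^N$ and let $T_x\in\cP$, $x\in F$, satisfy
\begin{equation}\label{whitney}
|D^\alpha T_x(x)|\le\lambda,\qquad|D^\alpha(T_x-T_y)(x)|\le\lambda|x-y|^{m-|\alpha|}\qquad\text{for }x,y\in F,\ |\alpha|<m .
\end{equation}
Then there is $w$ with $\|w\|_{W^{m,\infty}(\R^N)}\le C(N,m)\lambda$ whose Taylor polynomial at each $x\in F$ is $T_x$.

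\emph{The chain rule.} If $w\in W^{1,1}$ and $A\subset\R$ is a Borel set, then $\int_0^{w}\one_A(t)\,dt$ has the gradient $\one_{\{w\in A\}}\nabla w$. In particular, the finite measure $A\mapsto\int_{\{w\in A\}}|\nabla w|\,dx$ is absolutely continuous.

\medskip
If $\ve$ is admissible in \eqref{eps} for $r$ and if $r'\le r$, then $(r'/r)^\gamma\ve$ is admissible for $r'$. So $r^{-\gamma}\ve_\vp(r)$ is nonincreasing. Consequently, for all $r_0\in(0,1]$ and $\rho\in(0,1)$,
\begin{equation}\label{sumint}
\eqref{osgood}\quad\Longleftrightarrow\quad\sum_{k\ge0}\ve_\vp(r_0\rho^k)=\infty .
\end{equation}

\begin{lemma}\label{lem:conv}
Let $f_k\to f$ in $L^1$, and let $g_k=(|f_k|-|f|)_+$ tend to $0$ in the norm of $L_M$. If $f\in L_M$, then $f_k\to f$ modularly. If $f\in E_M$, then $f_k\to f$ in norm. Moreover, $\int_\Omega M(x,(1-\tau_k)|f_k|)\,dx\to\int_\Omega M(x,|f|)\,dx$ for some $\tau_k\to0$.
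\end{lemma}

\begin{proof}
We have $|f_k-f|\le\min\{|f_k-f|,2|f|\}+g_k$. If $\int M(x,|f|/\lambda)\,dx<\infty$, then convexity and dominated convergence give $\int M(x,|f_k-f|/(4\lambda))\,dx\to0$. For the last claim take $\tau_k\to0$ with $\tau_k>\|g_k\|_{L_M}$. For large $k$ convexity gives $\int M(x,(1-\tau_k)|f_k|)\,dx\le\int M(x,|f|)\,dx+\tau_k$. Fatou's lemma gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $M$ be an $N$-function, let $\Phi$ be a bounded linear functional on $L^1(\Omega)$, and let $b\ge0$ satisfy $\int_\Omega M^*(x,cb)\,dx<\infty$ for some $c>0$. Suppose that $bD^mu=0$ a.e.\ and that
\begin{equation}\label{sep}
|\Phi(v)|\le C\int_\Omega b\,|D^mv|\,dx
\end{equation}
for all terms $v$ of a sequence $(v_k)$. If $v_k\to u$ in $L^1$ and $D^mv_k\to D^mu$ modularly, then $\Phi(u)=0$.
\end{lemma}

\begin{proof}
Put $f_k=|D^m(v_k-u)|/\lambda$, where $\lambda$ is such that $\int M(x,f_k)\,dx\to0$. Along a subsequence $f_k\to0$ a.e. Since $cbf_k\le M(x,f_k)+M^*(x,cb)$, Vitali's theorem gives $|\Phi(v_k)|\le C\lambda\int bf_k\,dx\to0$.
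\end{proof}

\section{Auxiliary results}\label{sec:aux}

The first two lemmas serve the positive results.

\begin{lemma}\label{lem:select}
Let $\beta_j>0$, $\sum_j\beta_j=\infty$, and $0<\theta<1$. There is a set of indices over which the sum still diverges and on which $\beta_j\ge\theta^{j-i}\beta_i$ for $i<j$.
\end{lemma}

\begin{proof}
Keep those $j$ at which $\theta^{-j}\beta_j$ is at least as large as at all earlier indices. Any other $j$ satisfies $\beta_j\le\theta^{j-i}\beta_i$, where $i$ is the last kept index before $j$. Hence the full sum is at most $(1-\theta)^{-1}$ times the kept one.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $u\in W^{m,1}(\Omega)$, let $G=|D^mu|$ be extended by zero, and let $s,K\ge1$. If $m\ge2$, put $R=\infty$. If $m=1$, assume that $u$ is bounded and put $R=1/(6Ks)$. Define
\[
O=\Big\{x\in\Omega:\ \int_{B(x,r)}G\,dy>2s\,|B(x,r)|\ \text{ for some }r<R\Big\}.
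\]
Then there is $w$ such that $\|w\|_{W^{m,\infty}(\R^N)}\le Cs$, with $C$ independent of $s$, and $D^iw=D^iu$ a.e.\ in $\Omega\setminus O$ for $0\le i\le m$. If $m=1$, we can have $|w|\le\|u\|_\infty$. If the zero extension of $u$ lies in $W^{m,1}(\R^N)$, we can also have $w=0$ outside $\Omega$.
\end{lemma}

We turn to the building blocks of the counterexamples. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-\frac14]$ and $\chi=1$ on $[\frac14,\infty)$.

A \emph{cell} is a closed ball $\cB=\overline B(y,r)$. Its \emph{core} is the open ball $B(y,r/2)$, and its \emph{terminals} are the balls $\mathcal T^\pm=B(y\pm\frac34r\mathbf e_N,r/8)$. We put
\[
\chi_\cB(x)=\chi\Big(\frac{x_N-y_N}r\Big),\qquad[v]_\cB=\Pi_{\mathcal T^+}v-\Pi_{\mathcal T^-}v\in\cP .
\]
A function $w$ \emph{has the jump} $P\in\cP$ on $\cB$ if $w-\chi_\cB P$ coincides on $\cB$ with an element of $\cP$. In this case $[w]_\cB=P$.

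We consider pairs $(P,\Lambda)$, where $P\in\cP$ and $\Lambda$ is a linear functional on $\cP$. One may think of a displacement and a load. A \emph{splitting} of a pair is a finite list of pairs obtained from it by repeated moves of two kinds:
\begin{itemize}
\item in series: replace $(P'+P'',\Lambda')$ by $(P',\Lambda')$ and $(P'',\Lambda')$;
\item in parallel: replace $(P',\Lambda'+\Lambda'')$ by $(P',\Lambda')$ and $(P',\Lambda'')$.
\end{itemize}

\begin{lemma}\label{lem:net}
Let $(P_e,\Lambda_e)_e$ be a splitting of $(P,\Lambda)$. Let $\cB=\overline B(0,1)$, and let $\cB_e$ be any pairwise disjoint cells in its core. Then there are $w\in C^\infty(\cB)$, a compact set $H$ in the interior of $\cB$, and a constant $C$ such that
\begin{itemize}
\item[(i)] $w-\chi_\cB P$ has compact support in the core of $\cB$, and $w$ has the jump $P_e$ on $\cB_e$;
\item[(ii)] $H$ is disjoint from $\supp D^mw$ and from the closures of the cores of the cells $\cB_e$;
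\item[(iii)] $\big|\Lambda([v]_\cB)-\sum_e\Lambda_e([v]_{\cB_e})\big|\le C\int_H|D^mv|\,dx$ for all $v\in C^\infty(\cB)$.
\end{itemize}
\end{lemma}

We need two kinds of \emph{model} pairs. The \emph{main model} is $\big(z_1^{m-1},\,\partial_1^{m-1}/(m-1)!\big)$. For $m\ge2$, a \emph{hinge model} is a pair
\[
\big(\lambda(\xi\cdot z)^{m-1},\ f\mapsto(Q(\partial)f)(0)\big),
\]
where $\lambda\in\R$, $\xi\ne0$, and $Q$ is a homogeneous polynomial of degree $m-2$. The \emph{joint} on the cell $\overline B(y,r)$ with the model $(\hat P,\hat\Lambda)$ and the \emph{sizes} $s,t>0$ is the pair
\[
P(x)=s\,r^m\hat P\Big(\frac{x-y}r\Big),\qquad\Lambda(f)=t\,r^{N-m}\hat\Lambda\big(f(y+r\,\cdot)\big).
\]
We speak of main joints and of hinges, according to the model. A main joint has $\Lambda(P)=str^N$, while a hinge has $\Lambda(P)=0$.

\begin{lemma}\label{lem:rules}
Let $1<p<\infty$ and let $\rho>0$ be sufficiently small. A joint on $\overline B(0,1)$ with both sizes equal to $1$ can be split into joints on disjoint cells of radius $\rho$, contained in the core, by the following rules.
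\begin{itemize}
\item[(P)] If $m=1$ and $1\le\nu\le c(N)\rho^{-N}$, a main joint splits into $\nu$ main joints with $s=1/\rho$ and $t=\rho^{1-N}/\nu$.
\item[(S)] If $m=1$ and $1\le\nu\le c(N)\rho^{-N}$, a main joint splits into $\nu$ main joints with $s=1/(\nu\rho)$ and $t=\rho^{1-N}$.
\item[(L)] If $m\ge2$ and $\tau>0$ is arbitrary, a main joint splits into finitely many hinges and one main joint with $s=\tau/\rho$ and $t=\rho^{1-N}/\tau$.
\item[(H)] If $m\ge2$, there are $\nu,s,t$ with
\[
\nu\rho^N\big(s^p+t+\rho^{1-p'}t^{p'}\big)\le\tfrac12
\]
such that every hinge splits into $\nu$ hinges with the same model and the sizes $s,t$.
\end{itemize}
\end{lemma}

Rule (L) is the lever, and $\tau$ is its ratio. By scaling, the rules apply to joints on any cell and of any sizes. The radius is then multiplied by $\rho$, and the two sizes by $s$ and $t$.

\section{Proofs of main results}\label{sec:proofs}

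\subsubsection*{Proof of Theorem~\ref{th:intrinsic}}

\emph{Step 1. Reductions.} The quantity
\[
\Delta(u,v)=\|u-v\|_{W^{m,1}(\Omega)}+\sum_{i=0}^m\big\|(|D^iv|-|D^iu|)_+\big\|_{L_M}
\]
satisfies $\Delta(u,w)\le\Delta(u,v)+\Delta(v,w)$, so we may approximate in stages. After multiplying $u$ by a constant we have $\int_\Omega M(x,G)\,dx<\infty$, where $G=|D^mu|$. If $m=1$, we may assume that $u$ is bounded, because $\Delta(u,\max\{-n,\min\{u,n\}\})\to0$.

It suffices to find $v\in W^{m,\infty}(\R^N)$ with $\Delta(u,v)$ small, and with $v=0$ outside $\Omega$ in the case of zero boundary values. Indeed, a uniformly bounded sequence which converges a.e.\ converges in the norm of $L_M$, so we can mollify $v$. If $v=0$ outside $\Omega$, then $|D^iv|\le C\dist(\cdot,\partial\Omega)^{m-i}$. In this case we first multiply $v$ by cut-off functions $\zeta_n\in C_0^\infty(\Omega)$ with $|D^i\zeta_n|\le Cn^i$ and $\zeta_n=1$ at distances greater than $1/n$ from $\partial\Omega$. The products stay bounded in $W^{m,\infty}$.

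By Lemma~\ref{lem:select} with $\theta\in(1/\vartheta,1)$, we may also assume that $\beta_js_j$ grows at least geometrically.

\emph{Step 2. Choice of the levels.} Put
\[
I_j=\int_{\{G>s_j\}}\frac{G(y)}{s_j}\,M(y,s_j)\,dy .
\]
By convexity, $I_j\le\int_{\{G>s_j\}}M(y,G)\,dy\to0$. Under \eqref{Gp} we even have
\[
\sum_jI_j\le L\int_\Omega M(y,G)\sum_{j:\,s_j<G(y)}\Big(\frac{s_j}{G}\Big)^{p-1}dy<\infty .
\]
Fix a small $\delta>0$. For either choice of $\eta_j$, the sum of $\beta_j$ over those $j$ with $I_j>\delta\eta_j$ is therefore finite. So there is a finite set $\mathcal I$ of indices such that
\begin{equation}\label{levels}
s_j\ge1/\delta\ \text{ and }\ I_j\le\delta\eta_j\quad\text{for }j\in\mathcal I,\qquad\qquad\Sigma:=\sum_{j\in\mathcal I}\beta_j\ge1/\delta .
\end{equation}
The constants below depend neither on $j$ nor on $\delta$.

\emph{Step 3. One level.} Fix $j\in\mathcal I$, and let $O_j$ and $w_j$ be given by Lemma~\ref{lem:trunc} with $s=s_j$. By Vitali's lemma there are disjoint balls $B_n$, of radii $r_n<R$, such that $O_j\subset\bigcup_n5B_n$ and $\int_{B_n}G>2s_j|B_n|$. Then $\int_{B_n\cap\{G>s_j\}}G/s_j>|B_n|$. This has two consequences.

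First, $s_j|O_j|\le5^N\int_{\{G>s_j\}}G$. Hence
\begin{equation}\label{w11}
|O_j|+\|w_j-u\|_{W^{m,1}(\Omega)}\to0\quad\text{as }\delta\to0,\text{ uniformly in }j\in\mathcal I .
\end{equation}
Second, we can choose $y_n\in B_n\cap\Omega$ so that $|B_n|M(y_n,s_j)$ does not exceed the part of the integral $I_j$ taken over $B_n$. Thus
\begin{equation}\label{pack}
\sum_n|B_n|\,M(y_n,s_j)\le I_j\le\delta\eta_j .
\end{equation}

Call $B_n$ \emph{good} if \eqref{range} holds with $r=6Kr_n$ and $y=y_n$, and \emph{bad} otherwise. Let $U_j$ be the union of the sets $5B_n\cap\Omega$ over the good balls. For a good ball, \eqref{bal} applies to $y_n$ and every $x\in5B_n\cap\Omega$. So \eqref{pack} yields
\begin{equation}\label{good}
\int_{U_j}M(x,\beta_js_j)\,dx\le C\delta\beta_j .
\end{equation}

If $m\ge2$ and $\delta$ is small, all balls are good by \eqref{pack}, and we put $v_j=w_j$.

If $m=1$, the first inequality in \eqref{range} holds by the choice of $R$. Hence a bad ball satisfies $r_ns_j\le C|B_n|M(y_n,s_j)/\eta_j$. Let $A_j\subset\R$ be the union of the intervals $w_j(5B_n)$ over the bad balls. Since $w_j$ is $Cs_j$-Lipschitz, \eqref{pack} gives $|A_j|\le C\delta$. We put
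\[
v_j(x)=\int_0^{w_j(x)}\one_{\R\setminus A_j}(t)\,dt .
\]
Then $|v_j|\le|w_j|\le\|u\|_\infty$ and $|v_j-w_j|\le C\delta$. The gradient $\nabla v_j=\one_{\{w_j\notin A_j\}}\nabla w_j$ vanishes a.e.\ on $5B_n$ for every bad ball. Moreover,
\[
\|\nabla v_j-\nabla u\|_{L^1}\le\|\nabla w_j-\nabla u\|_{L^1}+\int_{O_j}|\nabla u|\,dx+\int_{\{u\in A_j\}}|\nabla u|\,dx .
\]
The last term is small by the absolute continuity recalled in Section~\ref{sec:back}.

In both cases \eqref{w11} therefore holds for $v_j$ in place of $w_j$, and
\begin{equation}\label{pointwise}
|D^iv_j|\le|D^iu|+Cs_j\one_{U_j}\quad\text{a.e.\ in }\Omega .
\end{equation}
Here $0\le i\le m$ if $m\ge2$, and $i=1$ if $m=1$.

\emph{Step 4. Averaging.} Let
\[
v=\frac1\Sigma\sum_{j\in\mathcal I}\beta_jv_j,\qquad g=\max_{j\in\mathcal I}\beta_js_j\one_{U_j}.
\]
Then $v\to u$ in $W^{m,1}(\Omega)$ as $\delta\to0$. By \eqref{good} we have $\int_\Omega M(x,g)\,dx\le C\delta\Sigma$. Convexity and \eqref{levels} give $\|g\|_{L_M}\le\max\{1,C\delta\Sigma\}\le C\delta\Sigma$. Since $\beta_js_j$ grows geometrically, \eqref{pointwise} implies
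\[
(|D^iv|-|D^iu|)_+\le\frac C\Sigma\sum_{j\in\mathcal I}\beta_js_j\one_{U_j}\le\frac C\Sigma\,g .
\]
The right-hand side has norm at most $C\delta$. In the remaining case $m=1$, $i=0$, the functions $v$ are uniformly bounded and tend to $u$ in $L^1$, hence in the norm of $L_M$. Thus $\Delta(u,v)\to0$. Finally, $v$ vanishes outside $\Omega$ if all $w_j$ do.\qed

\subsubsection*{Proof of Theorem~\ref{th:main}, part 1)}

Let $r_j=2^{-j}$, $\eta_j=\beta_j=\ve_\vp(r_j)/2$, and $s_j=\beta_j^\kappa r_j^{-\gamma}$. By \eqref{sumint}, $\sum_j\beta_j=\infty$. We apply Lemma~\ref{lem:select} with $\theta^{1+\kappa}2^\gamma>1$ and pass to a subsequence along which $s_j$ grows geometrically and $\beta_js_j\ge1$.

By \eqref{Gp}, $M(y,s_j)\ge cs_j^p$. In the three cases of the definition of $(\gamma,\kappa)$ we have, respectively,
\[
r_js_j=1,\qquad r_j^{N-1}s_j^{p-1}=\eta_j,\qquad r_j^Ns_j^p=\eta_j .
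\]
So for large $K$ condition \eqref{range} forces $|x-y|\le r_j$. Then \eqref{R}, \eqref{eps} and \eqref{Gp} give
\[
M(x,\beta_js_j)\le\beta_j^{-p}M(y,\beta_js_j)\le L\,M(y,s_j),
\]
and Theorem~\ref{th:intrinsic} applies.\qed

\subsubsection*{Proof of Theorem~\ref{th:main}, part 2)}

Fix a small $\rho$ and a cell $\cB_0\subset\Omega$ of radius $r_0\le1$. Put $r_k=r_0\rho^k$ and $\ve_k=\ve_\vp(r_k)$. By \eqref{sumint}, $\sum_k\ve_k<\infty$.

We start from the main joint $(P_0,\Lambda_0)$ on $\cB_0$ with the sizes $s_0=1$, $t_0=r_0^{-N}$ and split repeatedly. At each step all hinges are split by (H), and all main joints by one and the same rule. After $k$ steps there are $\nu_k$ main joints, with radius $r_k$ and sizes $s_k,t_k$. Put $\cE_k=\nu_kr_k^Ns_k^p$. Every rule preserves the identity $\nu_kr_k^Ns_kt_k=1$, so
\begin{equation}\label{ident}
\nu_kr_k^Nt_k=1/s_k,\qquad\cE_kt_k=s_k^{p-1}.
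\end{equation}
The rules (P), (S), (L) multiply $\cE_k$ by $\nu\rho^{N-p}$, $\nu^{1-p}\rho^{N-p}$, $\tau^p\rho^{N-p}$, respectively.

\emph{Step 1. Choice of the rules.} We choose the rules from a finite list, together with numbers $\sigma_k$, so that
\begin{equation}\label{tune}
\sum_k\cE_k<\infty,\qquad\cE_{k+i}\le C2^i\cE_k,\qquad\sigma_k\approx\cE_ks_k\to\infty,\qquad\vp(r_k,\sigma_k)\ge c\,\cE_k^{-p}.
\end{equation}

Suppose first that $(m,p)\ne(1,N)$. The sequence $\bar\ve_k=\sum_i2^{-|i-k|}\ve_i$ is summable and satisfies $\bar\ve_k\ge\ve_k$ and $\frac12\le\bar\ve_{k+1}/\bar\ve_k\le2$. We use only (P) if $m=1$ and $p<N$, only (S) if $m=1$ and $p>N$, and only (L) if $m\ge2$. For small $\rho$, in each case one value of the parameter $\nu$ or $\tau$ gives a factor at most $\frac12$, and another gives a factor at least $2$. We use the former if $\cE_k\ge\bar\ve_k$ and the latter otherwise. Then $\cE_k\approx\bar\ve_k$.

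Rule (P) preserves $s_kr_k$, rule (S) preserves $\nu_ks_kr_k$, and rule (L) preserves $\nu_k$. In each case this means $s_k\approx\cE_k^\kappa r_k^{-\gamma}$. Put $\sigma_k=(2\bar\ve_k)^{1+\kappa}r_k^{-\gamma}$, which tends to infinity when $\rho$ is small. Since $2\bar\ve_k>\ve_\vp(r_k)$, definition \eqref{eps} gives $\vp(r_k,\sigma_k)>(2\bar\ve_k)^{-p}$. This proves \eqref{tune}.

Now let $m=1$, $p=N$, and let $\vp$ be of type (a). The sequence $\bar\ve_k=\sup_i\min\{1,2^{i-k}\}\ve_i$ is summable by the additional assumption, and $\frac12\le\bar\ve_{k+1}/\bar\ve_k\le1$. The previous argument works with rule (S) and $\nu\in\{2,1\}$, the factors being $2^{1-N}$ and $1$.

Finally let $m=1$, $p=N$, and let $\vp$ be of type (b). Put
\[
\omega_k=\min\{\omega(r_k),(k+1)^{-2/3}\},\qquad\ve_k'=r_k^{\omega_k/N},\qquad\bar\ve_k=\sum_{i\ge0}2^{-i}\ve'_{k+i}.
\]
Since $r_k^{\omega(r_k)/N}\le\ve_k$, the sequences $\ve_k'$ and $\bar\ve_k$ are summable. Since $\omega_k$ is nonincreasing, $\rho^{\omega_k/N}\le\bar\ve_{k+1}/\bar\ve_k\le2$. Let $x_k=\cE_k/\bar\ve_k$. We use (S) with $\nu=2$ if $x_k>1$, (P) with $\nu=2$ if $x_k<\frac14$, and (P) with $\nu=1$ otherwise. Then $x_k$ is bounded away from zero. The numbers $h_k=\log\max\{2x_k,1\}$ satisfy
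\[
h_{k+1}\le h_k+C\omega_k\ \text{ at a (P)-step},\qquad h_{k+1}\le h_k+C\omega_k-\log2\ \text{ at an (S)-step}.
\]
As $\omega_k\to0$ and (S) is used whenever $h_k>\log2$, the sequence $h_k$ is bounded. So $\cE_k\approx\bar\ve_k$. Summing these inequalities, we see that (S) occurs at most $C(k+1)^{1/3}$ times in the first $k$ steps. Also $\cE_k\ge c\ve_k'\ge e^{-C(k+1)^{1/3}}$. Hence $\sigma_k:=\cE_ks_k\ge r_k^{-1}e^{-C(k+1)^{1/3}}$, and
\[
\vp(r_k,\sigma_k)\ge\sigma_k^{\omega_k}\ge c\,r_k^{-\omega_k}=c\,(\ve_k')^{-N}\ge c\,\cE_k^{-N}.
\]
So \eqref{tune} holds in all cases. Note that it implies $s_k\to\infty$.

\emph{Step 2. The function $u$.} For a joint $J=(P_J,\Lambda_J)$ of the construction we write $\cB_J$, $r_J$, $s_J$, $t_J$ for its cell, radius and sizes. Let $\mathcal J_{k,0}$ be the set of main joints of radius $r_k$. For $i\ge1$ let $\mathcal J_{k,i}$ be the set of hinges of radius $r_{k+i}$ whose last main ancestor has radius $r_k$. By (H),
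\begin{equation}\label{count}
\sum_{J\in\mathcal J_{k,i}}r_J^N\Big[\Big(\frac{s_J}{s_k}\Big)^p+\frac{t_J}{t_k}+\rho^{i(1-p')}\Big(\frac{t_J}{t_k}\Big)^{p'}\Big]\le C\,2^{-i}\nu_kr_k^N .
\end{equation}
Up to scaling, only finitely many splittings occur. We apply Lemma~\ref{lem:net} once to each of them and rescale. This gives functions $w_J$ and sets $H_J\subset\cB_J$ with $|D^mw_J|\le Cs_J$, for which (iii) holds with the constant $Ct_J$.

Let $u_0=\zeta\chi_{\cB_0}P_0$, where $\zeta\in C_0^\infty(\Omega)$ equals $1$ on $\cB_0$, and let
\[
u_{n+1}=u_n+\sum_{J:\,r_J=r_n}\one_{\cB_J}\,(w_J-\chi_{\cB_J}P_J).
\]
By induction, $u_n\in C_0^\infty(\Omega)$ has the jump $P_J$ on every cell $\cB_J$ of radius $r_n$. At a point of $\cB_0$ we have $|D^mu_n|\le Cs_J$, where $\cB_J$ is the smallest cell of radius at least $r_n$ containing this point. By \eqref{count} and \eqref{tune},
\[
\int_\Omega|D^mu_n|^p\,dx\le C+C\sum_Jr_J^Ns_J^p\le C+C\sum_k\cE_k<\infty .
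\]
The total volume of the cells decreases at least by the factor $2^{-N}$ at each step. So $u_n$ converges a.e.\ and weakly to a compactly supported function $u\in W^{m,p}(\Omega)$.

Let $S=\supp D^mu$. After $J$ has been split, all further changes inside $\cB_J$ take place in the cores of its children. Therefore (ii) gives
\begin{equation}\label{far}
\dist(H_J,S)\ge c\,r_J .
\end{equation}
It also shows that $H_J$ misses the cells of the grandchildren of $J$. Hence each point lies in at most two of the sets $H_J$.

\emph{Step 3. The separating functional.} Put
\[
\Phi(v)=\Lambda_0([v]_{\cB_0}),\qquad b=\sum_Jt_J\one_{H_J}.
\]
Then $\Phi(u)=\Lambda_0(P_0)=1$ and $bD^mu=0$ a.e. For $v\in C^\infty(\Omega)$, iteration of (iii) gives
\[
\Big|\Phi(v)-\sum_{J:\,r_J=r_n}\Lambda_J([v]_{\cB_J})\Big|\le C\int_\Omega b\,|D^mv|\,dx .
\]
Subtracting a Taylor polynomial from $v$, we see that $|\Lambda_J([v]_{\cB_J})|\le C_vt_Jr_J^N$. By \eqref{count} and \eqref{ident}, the sum over $J$ is at most $C_v\sum_{k\le n}2^{k-n}/s_k$ in absolute value, and this tends to $0$. So \eqref{sep} holds for all $v\in C^\infty(\Omega)$.

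\emph{Step 4. The function $M$.} Define
\begin{equation}\label{defM}
M(x,s)=\int_0^sp\,\sigma^{p-1}\vp\big(\dist(x,S),\sigma\big)\,d\sigma .
\end{equation}
This is an $N$-function satisfying \eqref{Gp}. For both types of $\vp$ we have $\vp(r+r',s)\le\vp(r,s)\vp(r',s)$, which gives \eqref{R}. On $S$ we have $M(x,s)=s^p$, so $D^mu\in E_M$. We claim that
\begin{equation}\label{stiff}
\vp\big(\dist(x,S),\sigma_k\big)\ge c\,\rho^i\cE_k^{-p}\qquad\text{for }x\in H_J,\ J\in\mathcal J_{k,i}.
\end{equation}

For type (a) this follows from \eqref{far} and \eqref{tune}, because concavity gives $\vp(\lambda r,s)\ge\lambda\vp(r,s)$ for $\lambda\le1$.

For type (b) we use \eqref{far} to fix $i_0\ge1$ such that $\dist(x,S)\ge r_l$ with $l=k+i+i_0$. As the list of rules is finite, $\sigma_l\le C^{i+i_0}\sigma_k$. Moreover $\omega(r_l)\le\omega(r_i)$, and $\omega(r_i)\to0$. Hence
\[
\vp(r_l,\sigma_k)\ge C^{-(i+i_0)\omega(r_i)}\vp(r_l,\sigma_l)\ge c\,2^{-i}\cE_l^{-p}\ge c\,2^{-(p+1)i}\cE_k^{-p}.
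\]
This gives \eqref{stiff} when $\rho\le2^{-p-1}$.

By \eqref{stiff}, on $H_J$ we have $M(x,s)\ge c\rho^i\cE_k^{-p}s^p$ for $s\ge2\sigma_k$. Using \eqref{ident} and \eqref{tune}, we obtain there
\[
M^*(x,t_J)\le2\sigma_kt_J+C\rho^{i(1-p')}(\cE_kt_J)^{p'}\le Cs_k^p\Big[\frac{t_J}{t_k}+\rho^{i(1-p')}\Big(\frac{t_J}{t_k}\Big)^{p'}\Big].
\]
Now \eqref{count} yields
\[
\int_\Omega M^*(x,b/2)\,dx\le\sum_J\int_{H_J}M^*(x,t_J)\,dx\le C\sum_{k,i}2^{-i}\cE_k<\infty .
\]
By Lemma~\ref{lem:sep}, $u$ is non-approximable.

\emph{Step 5. Derivatives of lower order.} We run the construction with $\vp$ replaced by the smaller function $\min\{\vp(r,s),\max\{1,s\}^{1/N}\}$. This changes $\ve_\vp(r)$ into $\max\{\ve_\vp(r),r^c\}$ with some $c>0$, so all hypotheses are preserved. Now $M(x,s)\le1+s^{p+1/N}$, and the Sobolev embedding gives $u\in W^mE_M(\Omega)$.\qed

\subsubsection*{Proof of Theorem~\ref{th:nogrowth}}

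1) Choose $r_j\in(2^{-j-1},2^{-j}]$ with $\beta_j:=\ve(r_j)\ge\int_{2^{-j-1}}^{2^{-j}}\ve(r)\frac{dr}r$. Put $s_j=r_j^{-\gamma}$ and $\eta_j=1$. We keep either the even or the odd indices, and drop those with $\beta_j<r_j^\gamma$ as well as finitely many initial ones. In this way we achieve that $\sum\beta_j=\infty$, that $s_j$ grows geometrically, that $\beta_js_j\ge1$, and that $\vp(r_j,\beta_js_j)\le K$. For large $K$, condition \eqref{range} and the bound $M(y,s_j)\ge cs_j^p$ force $|x-y|\le r_j$. Then by convexity
\[
M(x,\beta_js_j)\le KM(y,\beta_js_j)\le K\beta_jM(y,s_j),
\]
and Theorem~\ref{th:intrinsic} applies.

2) For $n\ge1$ let $\sigma_n(r)=\sup\{s:\vp(r,s)\le n\}$, where $\sup\emptyset=0$. The function $\ve(r)=\min\{1,r\sigma_n(r)/2\}$ satisfies the second condition in \eqref{osgood1}. Hence $\min\{1/r,\sigma_n(r)/2\}$ is integrable. Being nonincreasing, it is $o(1/r)$, so $\sigma_n$ is integrable near zero. Choose $h_n\downarrow0$ with $\int_0^{h_n}\sigma_n\le2^{-n}$. On $(h_{n+1},h_n]$ put $W=n$ and $\sigma=\sigma_n+1$. Then
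\[
\vp(r,\sigma(r))\ge W(r),\qquad\int_0^{h_1}\sigma(r)\,dr<\infty,\qquad W(r)\uparrow\infty\ \text{ as }r\downarrow0 .
\]

We may assume that $[-3h,3h]^N\subset\Omega$ for some $h\le h_1$. Let $Z$ be the set of numbers $hz$, where $z\in[0,1]$ has a binary expansion with zeros at a prescribed infinite set of places. This is a compact null set. If the places are sufficiently sparse, the natural probability measure $\mu$ on $Z$ satisfies $\mu([t-r,t+r])\le CrW(r)$ for all $t$ and all $r\le h$. Take $\zeta\in C_0^\infty(\Omega)$ equal to $1$ on $[-3h,3h]^N$ and put
\[
u(x)=\zeta(x)\,\chi\Big(\frac{x_N}{\dist(x_1,Z)}\Big),\qquad S=\supp\nabla u .
\]
The second factor is absolutely continuous on almost every line parallel to an axis. Its gradient is bounded by $C/\dist(x_1,Z)$ and vanishes where $|x_N|>\dist(x_1,Z)/4$. So $u\in W^{1,1}\cap L^\infty$.

Write $x=(x_1,x'',x_N)$, the variable $x''$ being absent if $N=2$. For $|t|\le h$ define
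\[
V(t)=h^{2-N}\int_{[0,h]^{N-2}}\int_0^1\int_Zv(y+tz,x'',t)\,d\mu(y)\,dz\,dx'',\qquad
\Phi(v)=\frac2h\int_{h/2}^h\big(V(t)-V(-t)\big)\,dt .
\]
The functional $\Phi$ is bounded on $L^1$, and $\Phi(u)=1$. For smooth $v$ we have $|\Phi(v)|\le\int_{-h}^h|V'|$. This gives \eqref{sep} with
\[
b(x)=\frac{\mu([x_1-|x_N|,x_1+|x_N|])}{|x_N|}\quad\text{for }x''\in[0,h]^{N-2},\ 0<|x_N|\le h,
\]
and $b=0$ elsewhere. Where $b>0$, we have $\dist(x_1,Z)\le|x_N|$ and hence $\dist(x,S)\ge|x_N|/2$.

By the de la Vall\'ee Poussin theorem there is an $N$-function $A=A(s)$ with $\nabla u\in E_A$ and $A'\ge1$ on $[1,\infty)$. Put
\[
M(x,s)=\int_0^sA'(t)\,\vp(\dist(x,S),t)\,dt .
\]
As before, $M$ satisfies \eqref{R} and $u\in W^1E_M(\Omega)$. Where $b>0$, concavity gives $\partial_sM(x,s)\ge W(|x_N|)/2\ge cb(x)$ for $s\ge\sigma(|x_N|)$. Therefore $M^*(x,cb)\le cb\,\sigma(|x_N|)$. The right-hand side is integrable, because $\int b\,dx_1\le2$. Lemma~\ref{lem:sep} completes the proof.\qed

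\section*{Appendix}

\subsubsection*{Proof of Corollary~\ref{cor:var}}

The function $s^{q(x)}$ satisfies \eqref{Gp}, and \eqref{R} with $\vp$ of type (b). For such $\vp$, the function \eqref{defM} is comparable for $s\ge1$ to $s^{q(x)}$ with $q(x)=p+\omega(\dist(x,S))$. So it defines the same space, with an equivalent norm. Step~5 merely replaces $\omega$ by $\min\{\omega,1/N\}$. It remains to evaluate \eqref{osgood}. We have
\[
\ve_\vp(r)=r^{\gamma\omega(r)/(p+(1+\kappa)\omega(r))}\ge r^{\gamma\omega(r)/p}.
\]
Where $\omega(r)^2\log(1/r)\le1$, the two sides are comparable. Elsewhere $\ve_\vp(r)\le\exp(-c\sqrt{\log(1/r)})$, which is integrable with respect to $dr/r$.\qed

\subsubsection*{Proof of Corollary~\ref{cor:dp}}

The double phase function satisfies \eqref{Gp}, and \eqref{R} with $\vp(r,s)=1+\omega(r)s^{q-p}$. This $\vp$ is concave in $r$. For it, \eqref{defM} is the double phase function with $a=\frac pq\,\omega(\dist(\cdot,S))$. Step~5 is not needed, since Definition~\ref{def:AP} only asks that $D^mu\in L_M$. Furthermore $\ve_\vp\approx\min\{1,\Theta\}$, where
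\[
\Theta(r)=\big(r^{\gamma(q-p)}/\omega(r)\big)^{1/(q+\kappa(q-p))}.
\]
As $\Theta\ge c\,\Theta(r)$ on $[r/2,r]$, taking the minimum with $1$ does not affect the convergence of the integral. If $m=1$ and $p=N$, the assumption on $\omega$ makes $\Theta$ nondecreasing.\qed

\subsubsection*{Proof of Lemma~\ref{lem:trunc}}

Since $\Omega$ is Lipschitz, there are $C_0,r_0>0$ with the following property. For $x\in\Omega$ and $|x-y|\le r\le r_0$ there is a ball $B\subset B(x,C_0r)\cap B(y,C_0r)$ of radius $r$ such that
\begin{itemize}
\item if $y\in\Omega$, the closed convex hulls of $B\cup\{x\}$ and $B\cup\{y\}$ lie in $\Omega$;
\item if $y\notin\Omega$, then $B\cap\Omega=\emptyset$.
\end{itemize}
Near the boundary, the centre of $B$ is obtained by moving $x$ by a large multiple of $r$ along the axis of a Lipschitz chart, inwards or outwards.

Let $F$ be the set of common Lebesgue points of $u$ and its derivatives in $\Omega\setminus O$. For $x\in F$ let $T_x\in\cP$ be the Taylor polynomial of $u$ at $x$. Take $x,y\in F$ and $r$, $B$ as above, with $C_0r<R$. Splitting the integral in \eqref{sobolev} into dyadic annuli, we get
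\begin{equation}\label{taylor}
|D^\alpha(T_x-\Pi_Bu)|\le Csr^{m-|\alpha|},\qquad|\alpha|<m,
\end{equation}
at the point $x$, and hence on $\overline B(x,r)$. The same holds for $y$. With $r=|x-y|$ this gives the second inequality in \eqref{whitney}, with $\lambda=Cs$, whenever $|x-y|<\min\{r_0,R/C_0\}$.

If $m\ge2$, then \eqref{taylor} with $y=x$ and $r=r_0$ gives $|D^\alpha T_x(x)|\le Cs+C\|u\|_{L^1}\le Cs$. This is the first inequality in \eqref{whitney}, and it implies the second one for $|x-y|\ge r_0$. If $m=1$, the first inequality and the second one for $|x-y|\ge c/s$ follow from the boundedness of $u$.

If the zero extension of $u$ lies in $W^{m,1}(\R^N)$, we add $\R^N\setminus\Omega$ to $F$ and put $T_y=0$ there. For $x\in\Omega$ and $y\notin\Omega$ we apply \eqref{taylor} to this extension, with a ball $B$ outside $\Omega$. Then $\Pi_Bu=0=T_y$, so \eqref{whitney} persists.

Whitney's theorem now provides $w$. Two Sobolev functions which agree on a set have the same derivatives a.e.\ on this set. If $m=1$, we finally truncate $w$ at the levels $\pm\|u\|_\infty$.\qed

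\subsubsection*{Proof of Lemma~\ref{lem:net}}

The splitting defines a series-parallel graph with two outer nodes $a_-,a_+$ and one oriented edge $e=(e^-,e^+)$ for each pair. By induction on the number of moves we obtain two facts. There are $P_a\in\cP$, indexed by the nodes, with $P_{a_-}=0$, $P_{a_+}=P$ and $P_e=P_{e^+}-P_{e^-}$. Moreover, for any $Q_a\in\cP$,
\begin{equation}\label{kirchhoff}
\sum_e\Lambda_e(Q_{e^+}-Q_{e^-})=\Lambda(Q_{a_+}-Q_{a_-}).
\end{equation}

Call the points $y\pm r\mathbf e_N$ the top and the bottom of a ball $\overline B(y,r)$. We claim that the closed core of $\cB$ contains pairwise disjoint compact connected sets $\Gamma_a$ such that
\begin{itemize}
\item $\Gamma_a\cap\cB_e$ is the top of $\cB_e$ if $a=e^+$, its bottom if $a=e^-$, and empty otherwise;
\item $\Gamma_a$ meets the boundary of the core exactly in its top if $a=a_+$, exactly in its bottom if $a=a_-$, and not at all otherwise.
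\end{itemize}
For \emph{some} position of the cells this follows by induction. We start with one ball, concentric with the core, and two vertical segments. At each move we replace a ball by two small balls inside it, placed one above the other or side by side, and join the tops and bottoms by segments.

Any other position of the cells is reached by a homeomorphism of the closed core which fixes its boundary and acts on each ball by a translation and a dilation. To obtain it, shrink the balls, move them one at a time along paths avoiding the others, and inflate them. This is possible because $N\ge2$. The claim follows.

We prescribe $w=\chi_\cB P$ near the complement of the core, $w=P_{e^-}+\chi_{\cB_e}P_e$ near $\cB_e$, and $w=P_a$ near $\Gamma_a$. Two of these closed sets meet only at tops or bottoms, and near such points the prescriptions agree. So they extend to a function $w\in C^\infty(\cB)$, which satisfies (i).

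Whenever $\Gamma_a$ contains the top (resp.\ bottom) of $\cB_e$ or of the core of $\cB$, we attach to it the closed upper (resp.\ lower) terminal of that cell by a vertical segment. The resulting compact connected set lies in the interior of $\cB$ and avoids the closed cores of all $\cB_e$. Near it $w=P_a$. We cover it by a connected finite union $H_a$ of sufficiently small open balls. Then $H=\bigcup_a\overline{H_a}$ satisfies (ii).

By the Poincar\'e inequality on $H_a$ there is $Q_a\in\cP$ with $\|v-Q_a\|_{L^1(H_a)}\le C\int_H|D^mv|$. The same bound holds for $\Pi_{\mathcal T}v-Q_a$, for every terminal $\mathcal T$ attached to $\Gamma_a$. Now (iii) follows from \eqref{kirchhoff}.\qed

\subsubsection*{Proof of Lemma~\ref{lem:rules}}

For $m=1$ both entries of a pair are numbers, and a joint is $(sr,tr^{N-1})$. Rules (P) and (S) are the splittings into $\nu$ equal parts, in parallel and in series. The core contains $c(N)\rho^{-N}$ disjoint cells of radius $\rho$. From now on let $d=m-1\ge1$.

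\emph{Rule (L).} We use only the variables $x_1,x_2$. We identify a homogeneous polynomial $R(\zeta_1,\zeta_2)$ of degree $d$ with the functional $R(\partial)/d!$ on $\cP$. Its value at $(\xi\cdot x)^d$, $\xi\in\R^2$, is $R(\xi)$. Call a pair $(\lambda(\xi\cdot x)^d,R)$ with $\xi\ne0$ \emph{null} if $R(\xi)=0$.

Choose distinct $a_1,\dots,a_d>0$ with product $1$, and put
\[
R_1(\zeta)=\prod_{j=1}^d(\zeta_1+a_j\zeta_2),\qquad R_2(\zeta)=R_1(\tau^{-1/d}\zeta_1,\zeta_2).
\]
Every pair in the chain
\[
(x_1^d,\zeta_1^d)\to(x_1^d,R_1)\to(x_2^d,R_1)\to(x_2^d,R_2)\to(\tau x_1^d,R_2)\to(\tau x_1^d,\zeta_1^d/\tau)
\]
has $\Lambda(P)=1$. So at the first, third and fifth arrow the left pair splits in parallel into the right pair and a null pair.

At the second and fourth arrow, the difference of the two polynomials lies in the kernel of $R_i$ on the $(d+1)$-dimensional space of binary forms of degree $d$. The polynomial $R_i$ vanishes at $d$ pairwise non-parallel vectors $\xi_j$. The powers $(\xi_j\cdot x)^d$ are linearly independent by Vandermonde's determinant, so they span this kernel. Hence the left pair splits in series into the right pair and $d$ null pairs.

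Consider a null pair, and let $\xi^\perp\in\R^2$ be a unit vector orthogonal to $\xi$. Then $R(\zeta)=(\xi^\perp\cdot\zeta)Q(\zeta)$, with $Q$ homogeneous of degree $d-1$. For $f\in\cP$ the function $Q(\partial)f$ is affine. Therefore
\[
R(\partial)f=\frac{(Q(\partial)f)(h\xi^\perp)-(Q(\partial)f)(h'\xi^\perp)}{h-h'}\qquad\text{for any }h\ne h' .
\]
The polynomial $(\xi\cdot x)^d$ is invariant under translations along $\xi^\perp$. So the null pair splits in parallel into two hinges, on cells centred at $h\xi^\perp$ and $h'\xi^\perp$.

We obtain $4d+6$ hinges. We place their centres at distinct fixed distances, less than $\frac14$, from the origin. The last pair of the chain is the required main joint on $\overline B(0,\rho)$. All these cells are disjoint if $\rho$ is small, independently of $\tau$.

\emph{Rule (H).} Let the hinge be $(P,\Lambda_0)$, where $P=\lambda(\xi\cdot x)^d$ and $\Lambda_y(f)=(Q(\partial)f)(y)$. On $\cP$ we have $\Lambda_y+\Lambda_{-y}=2\Lambda_0$. We split the hinge in series into $n$ copies of $(P/n,\Lambda_0)$. We split each copy in parallel into an even number $\ell$ of pairs $(P/n,\Lambda_y/\ell)$, where the points $y$ come in couples $\pm y$ on the hyperplane $\{\xi\cdot y=0\}$. If $n\ell\le c\rho^{1-N}$, the cells $\overline B(y,\rho)$ can be chosen disjoint and inside the core. We obtain $\nu=n\ell$ hinges with the same model and the sizes
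\[
s=\frac1{n\rho},\qquad t=\frac{\rho^{2-N}}\ell .
\]
With $X=\ell\,n^{1-p}\rho^{N-p}$ we compute
\begin{equation}\label{three}
\nu\rho^Ns^p=X,\qquad\nu\rho^Nt=n\rho^2,\qquad\nu\rho^N\rho^{1-p'}t^{p'}=\Big(\frac{\rho^{p-1}}X\Big)^{\frac1{p-1}}.
\end{equation}
Fix $0<\theta<\min\{1,p-1\}$, with $\theta<N-p$ if $p<N$. Take
\[
n=1,\quad\ell\approx\rho^{-(N-p-\theta)}\quad\text{if }p<N,\qquad\qquad
\ell=2,\quad n\approx\rho^{-\frac{p-N+\theta}{p-1}}\quad\text{if }p\ge N .
\]
In both cases $X\approx\rho^\theta$, $n\ell=o(\rho^{1-N})$ and $n=o(1/\rho)$. So the three quantities in \eqref{three} tend to $0$ as $\rho\to0$.\qed

\subsubsection*{Proof of Proposition~\ref{prop:segment}}

For $k\ge1$ let $\ell_k=8^{-k}$ and $Z_k=[\ell_k,\ell_k+\ell_k^{10}]$. Put
\[
f(t)=\dist\Big(t,\bigcup_kZ_k\Big)+|t|^{41},\qquad a(x)=(|x_1|-x_3)_+,
\]
\[
\Omega=\{x\in\R^3:\ |x_1|<1,\ 0<x_3<1,\ |x_2|<f(x_1)+x_3^{123}\}.
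\]
On $[-1,1]$ the function $f$ is Lipschitz, vanishes only at $0$, and satisfies $f(t)\le2|t|$. So $\partial\Omega$ is Lipschitz away from the origin. At the origin the segment property holds in the direction $\mathbf e_3$. Furthermore,
\begin{equation}\label{fint}
\int_{-1}^1\big(t^2f(t)\big)^{-3/13}\,dt<\infty .
\end{equation}
Indeed, for $t<0$ the integrand is at most $|t|^{-9/13}$. The interval $Z_k$ contributes at most $\ell_k^{1/13}$, and the gap to its right at most $C\ell_k^{4/13}$.

Let $\theta_k$ be the continuous function equal to $0$ to the left of $Z_k$, equal to $1$ to the right of $Z_k$, and affine on $Z_k$. Let $(\psi_k)_{k\ge1}$ be a partition of unity on $(0,1)$ such that $|\psi_k'|\le C2^k$ and $\psi_k=0$ outside $[2^{-k-1},2^{-k+1}]$. Define
\[
u(x)=\sum_k\psi_k(x_3)\,\theta_k(x_1).
\]
This function is bounded and locally Lipschitz in $\Omega$. It equals $0$ for $x_1<0$ and $1$ for $x_1>x_3$, so $a\nabla u=0$.

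The $k$-th term of $\partial_1u$ is bounded by $\ell_k^{-10}$ and is supported on a set of measure at most $C\ell_k^{51}$. For $x_1>0$ we have $\partial_3u=\sum_k\psi_k'\,(\theta_k-1)$. Its $k$-th term is bounded by $C2^k$ and is supported on a set of measure at most $C2^{-k}\ell_k^2=C2^{-7k}$. The supports have bounded overlap. Hence $\nabla u\in L^5(\Omega)$ and $u\in W^1L_M(\Omega)$.

Now let
\[
V(t)=\int_{(0,1/2)^2}v\big(t,f(t)z_1,|t|z_2\big)\,dz,\qquad\Phi(v)=\int_{1/2}^1\big(V(t)-V(-t)\big)\,dt .
\]
The functional $\Phi$ is bounded on $L^1(\Omega)$, and $\Phi(u)=\frac18$. For $v\in C_0^\infty(\R^3)$ the function $V$ is Lipschitz on $[-1,1]$. Differentiating it, we obtain \eqref{sep} with $b=1/(|x_1|f(x_1))$ on the set
\[
\{0<x_2<f(x_1)/2,\ 0<x_3<|x_1|/2\}
\]
and $b=0$ elsewhere. On this set $\nabla u=0$ and $a\ge|x_1|/2$, so $M^*(x,b)\le C|x_1|^{-3/13}b^{16/13}$. By \eqref{fint} this function is integrable. Lemma~\ref{lem:sep}, whose proof uses no regularity of $\partial\Omega$, shows that $u$ is not a modular limit of such functions $v$.\qed

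\end{document}
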